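\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\FF{\mathbb F}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\fB{\mathfrak B}
\def\fF{\mathfrak F}
\def\fG{\mathfrak G}
\def\eps{\varepsilon}
\def\one{\mathbf 1}

\begin{document}
\title{Vanishing Common Noise Need Not Select an Equilibrium in Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A common noise is known to restore uniqueness in mean-field games, which suggests selecting an equilibrium by letting the noise vanish. We show that this fails in general. We construct a game with smooth coefficients for which, on an open set of initial conditions, the unique noisy equilibrium has no limit in law, although the noiseless game has exactly one classical equilibrium. The equilibrium feedback solves the viscous Burgers system in $\R^6$ with a smooth compactly supported datum. We compute its asymptotics: it does not converge in the sense of distributions, and no subsequence converges almost everywhere.

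We also identify the possible zero-noise limits for every game in the class for which Delarue restored uniqueness by an Ornstein--Uhlenbeck forcing. All the limit points are weak equilibria. Conversely, every weak equilibrium is a limit, if the forcing may contain one more martingale with a vanishing state-dependent volatility.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria among a continuum of players. An equilibrium solves a forward-backward system. Unless the horizon is short or the costs are monotone, this system may have several solutions, and deciding which of them is the relevant one is a basic open question of the theory, see the survey \cite{CD}.

A natural program has two steps. One first adds a common noise that makes the equilibrium unique, and one then sends the intensity of the noise to zero. The first step has been carried out in several settings: by Foguen Tchuendom \cite{Fog} for linear-quadratic games, by Delarue \cite{Del} for first-order games with convex costs, by Bayraktar, Cecchin, Cohen and Delarue \cite{BCCD} on a finite state space, and by Delarue and Ouknine \cite{DO} with an intrinsic noise in dimension one. The second step is raised in the introduction of \cite{Del}, where it is conjectured that every limit of the noisy equilibria is a randomized equilibrium of the original game.

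The main positive results on the second step concern potential games. Delarue and Foguen Tchuendom \cite{DF} treated a one-dimensional example. Cecchin and Delarue \cite{CeDe} on a finite state space, and Cecchin and Dianetti \cite{CeDi} in the linear-quadratic case, proved that the noise selects the minimizers of the potential; in particular the limit exists for almost every initial condition. Daudin, Jackson and Seeger \cite{DJS} recently obtained a selection principle of the same kind for the many-player limit of submodular potential games. Two warnings are also known. Graber and M\'esz\'aros \cite{GM} found games that reduce to a scalar conservation law whose entropy solution corresponds to no classical equilibrium. Lions and Seeger \cite{LS} showed on an example that different types of noise select different solutions. Neither phenomenon prevents the limit from existing once the noise is fixed.

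Our main result is that the limit need not exist. We give a smooth game, in the class of \cite{Del} and forced by the noise of \cite{Del}, whose equilibrium oscillates forever as the intensity $\eps$ tends to $0$. This happens on an open set of initial conditions, so it cannot be cured by discarding exceptional initial conditions as in the potential case. It cannot be cured by passing to a subsequence either: along no sequence of intensities do the equilibrium feedbacks converge almost everywhere. Both facts follow from an explicit formula, according to which one component of the feedback is asymptotic to a positive function multiplied by
\[
\mathrm{sign}\,\sin\bigl(\omega(x_5)\log\log\log(1/\eps)\bigr),
\]
where $x$ is the mean of the population and $\omega$ is a smooth function.

The master equation of this game is the viscous Burgers system $\partial_tu+(u\cdot\nabla)u=\nu\Delta u$, with time reversed. We therefore also prove that the vanishing viscosity limit of this system may fail to exist, and that strong compactness may be lost in finite time, for a fixed datum in $C_c^\infty$ and without any forcing. To our knowledge this is new. Lack of selection by vanishing diffusivity is known for linear transport by a prescribed rough velocity field \cite{CCS}; here the equation has to create the small scales by itself.

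The construction works as follows. A linear shear, which is the first non-potential ingredient, makes the effective nonlinearity change sign at mid-time. As a result, a whole open set of initial conditions is driven onto a shock, where the population must choose at random between two wells. We use two such blocks. In the first one, one of the wells is infinitely flat, and the population ends at a distance of order $(\log(1/\eps))^{-1/4}$ from its bottom. In the second one, the population is indifferent between its two wells, so it follows any bias which is revealed at mid-time and is much larger than $\eps^{1/3}$. We take for the bias a flat oscillating function of the final position of the first block. Hiding oscillations at the bottom of a well is an idea from the theory of zero-temperature Gibbs measures \cite{vER}. The point here is the mechanism that makes them visible from an open set of initial conditions.

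Our second result describes what remains of the program for an arbitrary game of the class. We prove the conjecture of \cite{Del}: the noisy equilibria are tight, and their limit points are weak equilibria. We also prove a converse. Every weak equilibrium, and in particular every classical one, however unstable, is the limit of the unique equilibria associated with some vanishing sequence of common noises.

The paper is organized as follows. The games and the noises are described in Section \ref{se:setting}, and the results are stated in Section \ref{se:main}. The counterexample is analyzed in Section \ref{se:example}. The characterization of the limit points is proved in Section \ref{se:limits}.

\section{Randomized MFG with a small noise}\label{se:setting}

\subsection{Original problem and standing assumptions}
Given a flow $(\mu_t)_{0\le t\le T}$ in the Wasserstein space $\mathcal P_2(\R^d)$, a player minimizes
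\begin{equation}\label{eq:cost}
\E\Bigl[g(X_T,\mu_T)+\int_0^T\bigl(f(X_t,\mu_t)+\tfrac12|\alpha_t|^2\bigr)dt\Bigr],
\qquad dX_t=\bigl(b(\mu_t)+\alpha_t\bigr)dt .
\end{equation}
The flow is an equilibrium of the mean-field game (MFG) if $\mu_t$ is the distribution of the optimal states at time $t$. We work under the assumption of \cite{Del}.

\medskip\noindent\textbf{Assumption (A).} The drift $b$ is bounded and Lipschitz on $\mathcal P_2(\R^d)$. The costs $f,g$ are continuous, at most of quadratic growth, and convex and differentiable in $x$. The derivatives $\partial_xf,\partial_xg$ are bounded and Lipschitz on $\R^d\times\mathcal P_2(\R^d)$.
\medskip

Players are labelled by the circle $\mathbb S^1$, so that a state of the population is an element $h$ of $H=L^2(\mathbb S^1;\R^d)$. We write $[h]=\mathrm{Leb}\circ h^{-1}$ and
\[
\fB(h)=b([h]),\qquad \fF(h)=\partial_xf(h(\cdot),[h]),\qquad \fG(h)=\partial_xg(h(\cdot),[h]).
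\]
These are bounded Lipschitz maps from $H$ to $H$. For a path $\gamma\in C([0,T];H)$ we let
\[
\Xi_t(\gamma)=\fG(\gamma_T)+\int_t^T\fF(\gamma_s)\,ds .
\]
By convexity, the Pontryagin principle characterizes the optimal controls in \eqref{eq:cost}, also when the flow is random. We take the resulting system as a definition. The initial condition $\ell\in H$ is deterministic.

\begin{definition}
A weak equilibrium is the law of a continuous $H$-valued process $\gamma$ such that
\begin{equation}\label{eq:weak}
\gamma_t=\ell+\int_0^t\bigl(\fB(\gamma_s)-\pi_s\bigr)ds,\qquad \pi_t=\E\bigl[\Xi_t(\gamma)\,|\,\cF^\gamma_t\bigr],
\end{equation}
where $\FF^\gamma=(\cF_t^\gamma)_t$ is the usual augmentation of the filtration of $\gamma$. A classical equilibrium is a deterministic solution of \eqref{eq:weak}.
\end{definition}

This is the Lagrangian form of the weak solutions of \cite{CDL,Lac}.

\subsection{Randomized problem}
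Let $A$ be the Laplacian of $\mathbb S^1$, acting on $H$, let $W$ be a cylindrical Wiener process on $H$, and let $B$ be an independent real Brownian motion. We consider
\begin{equation}\label{eq:noisy}
\begin{split}
&dX_t=\bigl(\fB(X_t)-Y_t\bigr)dt+dU_t,\qquad X_0=\ell,\qquad Y_t=\E\bigl[\Xi_t(X)\,|\,\cF_t\bigr],\\
&dU_t=\eps\bigl(AX_t\,dt+dW_t\bigr)+\sigma(t,X_t,\gamma_t)\,dB_t ,
\end{split}
\end{equation}
the forward equation being understood in the mild sense. When $\sigma=0$, $U$ is the Ornstein--Uhlenbeck forcing of \cite{Del} with intensity $\eps$. This is the only case used in our main theorem. The last term of $U$ is needed for the converse part of Theorem \ref{thm:limits}; there $\gamma$ is an exogenous public signal. As in \cite{Del}, \eqref{eq:noisy} says that $-Y$ is the optimal control of players who take both $U$ and $\mu_t=[X_t]$ as given.

\begin{definition}
A noise is a triple $(\eps,\sigma,\Gamma)$, where $\eps\in(0,1]$, $\sigma:[0,T]\times H\times H\to H$ is bounded, measurable and uniformly Lipschitz in its second argument, and $\Gamma$ is a probability measure on $C([0,T];H)$. Its size is $\eps+\|\sigma\|_\infty$.
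\end{definition}

\begin{definition}\label{def:noisy}
An equilibrium for the noise $(\eps,\sigma,\Gamma)$ consists of a probability space, a filtration $\FF=(\cF_t)_t$ satisfying the usual conditions, and adapted processes $(\gamma,W,B,X,Y)$ satisfying \eqref{eq:noisy} and the following condition:
\begin{itemize}
\item[(C)] $\gamma$ has law $\Gamma$, every bounded $\FF^\gamma$-martingale is an $\FF$-martingale, and $(W,B)$ is a cylindrical Wiener process on $H\times\R$ for the filtration generated by $\FF$ and the whole path $\gamma$.
\end{itemize}
\end{definition}

For $\eps=1$ and $\sigma=0$, Delarue \cite{Del} proves that \eqref{eq:noisy} has a unique strong solution; other values of $\eps$ follow by scaling. For the larger class, uniqueness in law is enough for us. It follows from a change of measure, which is a standard device for weak solutions of forward-backward equations.

\begin{proposition}\label{prop:unique}
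For every noise, an equilibrium exists and the law of $X$ is unique.
\end{proposition}

\begin{proof}
Let $(\gamma,\tilde W,B)$ satisfy (C) under a probability $\Q$, for instance on the product space. Let $X$ be the unique mild solution of the Lipschitz equation $dX=\eps(AX\,dt+d\tilde W)+\sigma(t,X,\gamma)dB$, $X_0=\ell$. For a bounded progressively measurable $Y$, let $\Q^Y$ have as density the stochastic exponential of $\eps^{-1}\int\langle\fB(X)-Y,d\tilde W\rangle$, and let $W=\tilde W-\eps^{-1}\int(\fB(X)-Y)dt$. The density process is $\FF$-adapted, and it is a martingale in the filtration enlarged by $\gamma$. Hence $(\gamma,W,B)$ satisfies (C) under $\Q^Y$. We get an equilibrium exactly when $Y$ is a fixed point of $\Psi(Y)_t=\E^{\Q^Y}[\Xi_t(X)|\cF_t]$. Since $\Xi$ is bounded, Pinsker's inequality, applied conditionally on $\cF_t$, gives
\[
\|\Psi(Y)_t-\Psi(Y')_t\|_{L^\infty}^2\le C\eps^{-2}\int_t^T\|Y_s-Y'_s\|_{L^\infty}^2\,ds .
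\]
So $\Psi$ has a unique fixed point, which is the limit of the iterates $\Psi^n(0)$.

Conversely, removing the drift by Girsanov's theorem shows that every equilibrium has this form. By (C), the conditional expectation given $\cF_t$ of a functional of $(\gamma,\tilde W,B)$ can be computed in the augmented filtration of $(\gamma,\tilde W,B)$. Therefore $X$, the iterates $\Psi^n(0)$ and the density of $\Q^Y$ are functionals of $(\gamma,\tilde W,B)$ that do not depend on the probability space.
\end{proof}

\subsection{Games driven by the mean}\label{subse:mean}
Let $G\in C_b^\infty(\R^d;\R^d)$ and
\begin{equation}\label{eq:game}
b=0,\qquad f=0,\qquad g(x,\mu)=x\cdot G(\bar\mu),
\end{equation}
where $\bar\mu$ is the mean of $\mu$. Assumption (A) holds. Consider the backward Burgers system
\begin{equation}\label{eq:burgers}
\partial_tu^\eps-(u^\eps\cdot\nabla)u^\eps+\tfrac{\eps^2}2\Delta u^\eps=0\quad\text{on }[0,T]\times\R^d,\qquad u^\eps(T,\cdot)=G .
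\end{equation}
We use the following classical fact \cite{LSU,MPY}. A system $\partial_tv+\sum_jc_j(t,v)\partial_jv+\sum_ja_j(t)\partial_{jj}v=0$, with smooth scalar coefficients, $a_j>0$, and a terminal datum in $C_b^\infty$, has a unique solution in $C_b^\infty$. Each component is bounded by the supremum norm of its terminal value.

Take $\sigma=0$. Let $W^0$ be the zero mode of $W$, which is a standard Brownian motion in $\R^d$, and solve
\begin{equation}\label{eq:mean}
dm_t=-u^\eps(t,m_t)\,dt+\eps\,dW^0_t,\qquad m_0=x:=\textstyle\int_{\mathbb S^1}\ell .
\end{equation}
Let $Y_t$ be the constant function $u^\eps(t,m_t)$, and let $X$ solve the forward equation in \eqref{eq:noisy}. The mean of $X_t$ is $m_t$, and $Y_t=\E[G(m_T)|\cF_t]$ by It\^o's formula. So this is the noisy equilibrium, and $-u^\eps$ is the equilibrium feedback. The operator $A$ plays no role here. The same equations describe the game forced by the additive common noise $\eps W^0$ alone, as in \cite{Fog,DF}.

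Classical equilibria started at time $t$ with mean $x$ have a constant control. They are in one-to-one correspondence with their terminal means, that is, with the solutions $x'$ of
\begin{equation}\label{eq:classical}
x'+(T-t)G(x')=x .
\end{equation}

\section{Main results}\label{se:main}

\subsection{Absence of a zero-noise limit}
Fix $\omega\in C_b^\infty(\R)$ with $\omega\ge1$, $\omega=1$ on $(-\infty,0]$ and $\omega'>0$ on $(0,1)$. For small $\eps$, let
\[
\Lambda_\eps=\log\log\log(1/\eps).
\]

\begin{theorem}\label{thm:main}
Let $d=6$ and $T=2$. There exist $G\in C_c^\infty(\R^6;\R^6)$, a bounded relatively open set $\cO\subset[0,2)\times\R^6$ and a smooth function $c:\cO\to(0,1)$ with the following properties. The set $\cO$ meets $\{t=0\}$ and is the product of $\{|x_5|<1\}$ with a set of the other variables. For every $(t,x)\in\cO$, equation \eqref{eq:classical} has exactly one solution, and the solution of \eqref{eq:burgers} satisfies
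\begin{equation}\label{eq:asymptotics}
u^\eps_6(t,x)-c(t,x)\,\mathrm{sign}\,\sin\bigl(\omega(x_5)\Lambda_\eps\bigr)\longrightarrow0
\end{equation}
along every sequence $\eps\to0$ on which the sine stays away from $0$.
\end{theorem}

\begin{corollary}\label{cor:main}
For the game \eqref{eq:game} associated with this $G$, and $\sigma=0$, the following hold.
\begin{enumerate}
\item[(i)] Let the mean $x$ of $\ell$ satisfy $(0,x)\in\cO$. Then the noiseless game has exactly one classical equilibrium. The law of the noisy equilibrium, and even the law of its terminal mean, has no limit as $\eps\to0$. No limit point gives positive mass to the classical equilibrium.
\item[(ii)] As $\eps\to0$, $u^\eps$ has no limit in the sense of distributions on $\cO\cap\{x_5<0\}$.
\item[(iii)] There is no sequence $\eps_n\to0$ such that $u^{\eps_n}$ converges in measure on a subset of $\cO\cap\{x_5>0\}$ of positive measure.
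\end{enumerate}
Items (ii) and (iii) also hold for $u^\eps(0,\cdot)$ on the section of $\cO$ at $t=0$.
\end{corollary}

\subsubsection*{Comparison with the potential case}
If $G$ is a gradient, the Cole--Hopf formula shows that $u^\eps$ converges almost everywhere to the gradient of a value function, and the noisy equilibrium concentrates on the minimizers of the corresponding control problem, see \cite{DF,CeDi}. The law can then fail to converge only from the negligible set of points with several minimizers. Corollary \ref{cor:main} shows that nothing of this kind survives without a potential. In particular, \eqref{eq:burgers} admits no $BV$ or fractional Sobolev estimate that is uniform in $\eps$.

\begin{remark}
The datum $G$ is smooth but not analytic, and it is not generic. We make no claim about analytic or generic data, nor that $6$ is the smallest possible dimension.
\end{remark}

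\subsection{Characterization of the limit points}
We return to an arbitrary game, in any dimension and with any horizon.

\begin{theorem}\label{thm:limits}
Let Assumption (A) hold and let $\ell\in H$.
\begin{enumerate}
\item[(i)] For any sequence of noises whose sizes tend to $0$, the laws of the equilibria are tight on $C([0,T];H)$, and every limit point is a weak equilibrium.
\item[(ii)] For any weak equilibrium $\Gamma$, there are noises $(\eps_n,\sigma_n,\Gamma)$ whose sizes tend to $0$ and whose equilibria converge in law to $\Gamma$.
\end{enumerate}
\end{theorem}

With $\sigma=0$, item (i) is the conjecture of \cite{Del}, a randomized equilibrium being understood as a weak one. Corollary \ref{cor:main}(i) shows that it cannot be understood as a mixture of classical equilibria. If the equilibrium in (ii) is classical, the signal is deterministic and $\sigma_n$ depends on $(t,X_t)$ only. Thus, even in a potential game, an equilibrium that does not minimize the potential is selected by some vanishing common noise.

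\subsubsection*{Comparison with earlier results}
Lacker \cite{Lac} characterized weak equilibria as the limits of approximate Nash equilibria of finite games. In Theorem \ref{thm:limits} the approximating equilibria are exact and unique. The closest result to (ii) is the example of Lions and Seeger \cite{LS}. The idea that a suitably designed small perturbation can select any equilibrium goes back, in other parts of game theory, to Bergin and Lipman \cite{BL} and to Weinstein and Yildiz \cite{WY}.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{se:example}

\subsection{The data and the reduced system}
Fix smooth functions $\varphi,\psi:\R\to[0,\infty)$, both equal to $r^2/2$ for $|r|\ge2$, such that
\[
\{\varphi=0\}=\{0,1\},\quad \varphi(r)=e^{-1/r^4}\ \text{ for }0<|r|\le\tfrac12,\qquad \{\psi=0\}=\{-1,1\},\quad\psi\text{ is even}.
\]
Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Let
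\[
\theta(r,w)=\chi(r)\,e^{-1/r^2}\sin\bigl(\omega(w)\log\log r^{-4}\bigr),\qquad\theta(0,w)=0 .
\]
Then $\theta\in C_b^\infty(\R^2)$ and $|\theta|\le1$. The functions
\[
p_*=\varphi'(x_1)-x_1,\qquad q_*=\psi'(x_3)-x_3-\theta(x_1,x_5),\qquad k_*=\chi(x_1)\sin(\pi x_3/2)
\]
belong to $C_b^\infty$. We first study the unbounded datum
\begin{equation}\label{eq:G0}
G^\circ(x)=\bigl(x_2+2p_*,\ p_*,\ x_4+2q_*,\ q_*,\ 0,\ k_*\bigr).
\end{equation}
It will be truncated in Subsection \ref{subse:end}.

Let $S(t)=t(2-t)$ and $a(t)=1+(2-t)^2$. Notice that $S'(t)=2(1-t)$ changes sign at $t=1$. We use the variables
\begin{equation}\label{eq:variables}
\xi=x_1-(2-t)x_2,\qquad\zeta=x_3-(2-t)x_4,\qquad w=x_5 .
\end{equation}
Let $p(t,\xi)$, $q(t,\xi,\zeta,w)$ and $k(t,\xi,\zeta,w)$ solve $\cL p=\cL q=\cL k=0$ with terminal values $p_*,q_*,k_*$, where
\[
\cL=\partial_t+S'(t)\bigl(p\,\partial_\xi+q\,\partial_\zeta\bigr)+\tfrac{\eps^2}2\Delta_t,\qquad \Delta_t=a(t)(\partial_{\xi\xi}+\partial_{\zeta\zeta})+\partial_{ww}.
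\]
Then
\[
u^\circ(t,x)=\bigl(x_2+tp,\ p,\ x_4+tq,\ q,\ 0,\ k\bigr)
\]
solves \eqref{eq:burgers} with datum $G^\circ$. Indeed, the operator $\partial_t-u^\circ\cdot\nabla+\frac{\eps^2}2\Delta$ maps $\xi,\zeta,w$ to $S'p,S'q,0$, so it acts as $\cL$ on functions of $(t,\xi,\zeta,w)$. It maps $x_2+tp$ to $-p+p+t\cL p=0$, and likewise for $x_4+tq$.

The functions $p,q,k$ are bounded uniformly in $\eps\le1$. After dividing time and space by $\eps^2$, they solve a heat equation with a bounded drift and with diffusion coefficients between $1/2$ and $5/2$. The usual gradient estimate therefore gives
\begin{equation}\label{eq:lip}
\|\nabla u^\circ\|_\infty\le C_0\,\eps^{-2}.
\end{equation}

Let $\psi^*(r)=\max_Z(rZ-\psi(Z))$, and define $\varphi^*$ in the same way. A maximizer satisfies $\psi'(Z)=r$, so $|Z-r|\le C$. Hence $\psi^*$, like $\varphi^*$, $\psi$ and $\varphi$, is Lipschitz with constant $C(1+n)$ on $[-n,n]$. Moreover,
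\begin{equation}\label{eq:kinks}
\varphi^*(0)=\psi^*(0)=0,\qquad\varphi^*(r)\ge\max(r,0),\qquad\psi^*(r)\ge|r| .
\end{equation}
Let $L$ bound the subgradients of the convex function $\psi^*$ on $[-1,1]$, and let $\rho=1/(12(1+L))$. Choose $t_*\in(0,\frac12]$ with $2t_*\max(\|\varphi''-1\|_\infty,\|\psi''-1\|_\infty)<1$. With
\[
y=\xi/(1-t)^2,\qquad z=\zeta/(1-t)^2,
\]
we define
\[
\cO=\bigl\{0\le t<t_*,\ \ 1-\rho<y<1,\ \ |z|<\tfrac14,\ \ |x_i|<1\text{ for }i=2,4,5,6\bigr\},\qquad c=1-y .
\]

\subsection{A saddle-point estimate}
Fix $(t_0,x)\in\cO$. From now on $y$ and $z$ are the corresponding numbers. Let $m^\circ$ solve $dm^\circ_t=-u^\circ(t,m_t^\circ)dt+\eps\,dW^0_t$ with $m^\circ_{t_0}=x$, and let $(\cF_t)$ be the Brownian filtration. We write $\xi_t,\zeta_t,w_t$ for the variables \eqref{eq:variables} evaluated at $(t,m_t^\circ)$, and $P_t,Q_t$ for the values of $p,q$ there. The processes $P$ and $Q$ are bounded martingales. The bias felt by the second block is
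\[
\Theta=\theta(\xi_2,w_2).
\]
Constants $C$ may depend on $(t_0,x)$ but not on $\eps$. We write $O(\eps)$ for a random variable whose $L^n$ norm is at most $C_n\eps$ for every $n$. We have
\begin{equation}\label{eq:xizeta}
\xi_t=(1-t_0)^2y+\int_{t_0}^tS'P\,ds+\eps N^1_t,\qquad \zeta_t=(1-t_0)^2z+\int_{t_0}^tS'Q\,ds+\eps N^2_t,
\end{equation}
with Gaussian martingales $N^1,N^2$ that do not depend on $\eps$, and $w_2=x_5+O(\eps)$. In particular $|\xi_t|+|\zeta_t|\le C+O(\eps)$.

Let $\alpha$ be a progressively measurable control, bounded uniformly in $\eps$. Define $\zeta^\alpha$ by replacing $Q$ with $\alpha$ in \eqref{eq:xizeta}; the processes $\xi,w$ and the variable $\Theta$ are not modified. Since $\int_{t_0}^1S'=(1-t_0)^2$ and $\int_1^2|S'|=1$, it is natural to set
\[
\bar\alpha=\int_1^2|S'|\alpha\,dt,\qquad I_1(\alpha)=\int_{t_0}^1S'(\alpha+z)^2dt,\qquad I_2(\alpha)=\int_1^2|S'|(\alpha-\bar\alpha)^2dt .
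\]
Then, using the Cauchy--Schwarz inequality for the last relation,
\begin{equation}\label{eq:basic}
\zeta_1^\alpha=\int_{t_0}^1S'(\alpha+z)\,dt+O(\eps),\qquad\zeta_2^\alpha=\zeta_1^\alpha-\bar\alpha+O(\eps),\qquad(\zeta_1^\alpha)^2\le I_1(\alpha)+O(\eps).
\end{equation}
Finally, let
\begin{align*}
R_1(\alpha)&=\psi^*(\Theta+\zeta_1^\alpha)-\psi^*(\Theta)-z\zeta_1^\alpha+\tfrac12\bigl(I_1(\alpha)-(\zeta_1^\alpha)^2\bigr),\\
R_2(\alpha)&=\bigl[\psi(\zeta_2^\alpha)-(\Theta+\zeta_1^\alpha)\zeta_2^\alpha+\psi^*(\Theta+\zeta_1^\alpha)\bigr]+\tfrac12I_2(\alpha).
\end{align*}
Both terms of $R_2$ are nonnegative, and $R_1$ depends only on the restriction of $\alpha$ to $[t_0,1]$.

\begin{lemma}\label{lem:saddle}
Let $\delta\in[0,\frac12]$, and let $\hat\Theta$ be $\cF_{1+\delta}$-measurable with $|\hat\Theta|\le1$. Then
\[
\max\bigl(\E R_1(Q),\E R_2(Q)\bigr)\le C\bigl(\eps+\delta^2+\E|\Theta-\hat\Theta|\bigr).
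\]
The same holds for the first block, that is, with $(\xi,P,\varphi,y,0)$ in place of $(\zeta,Q,\psi,z,\Theta)$.
\end{lemma}

\begin{proof}
We treat the second block. The argument for the first one is identical, with no other variables present.

\smallskip\textit{First Step.} There is a smooth $V(t,\xi,\zeta,w)$ with $\partial_\zeta V=q$ and
\begin{equation}\label{eq:HJ}
\partial_tV+S'\bigl(p\,\partial_\xi V+\tfrac12(\partial_\zeta V)^2\bigr)+\tfrac{\eps^2}2\Delta_tV=0,\qquad V(2,\cdot)=\psi(\zeta)-\tfrac12\zeta^2-\theta(\xi,w)\zeta .
\end{equation}
Indeed, insert $\int_0^\zeta q$ in the left-hand side. Since $\cL q=0$ and $p$ does not depend on $\zeta$, the result is a $C_b^\infty$ function of $(t,\xi,w)$ alone. We remove it by adding the solution of a linear parabolic equation in these variables. The derivatives of $V$ grow at most linearly. Let
\[
J(\alpha)=\psi(\zeta_2^\alpha)-\tfrac12(\zeta_2^\alpha)^2-\Theta\zeta_2^\alpha-\tfrac12\int_{t_0}^2S'\alpha^2dt .
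\]
It\^o's formula and \eqref{eq:HJ} give
\begin{equation}\label{eq:verification}
\E J(\alpha)=\E J(Q)-\tfrac12\,\E\int_{t_0}^2S'(t)\bigl(\alpha_t-q(t,\xi_t,\zeta_t^\alpha,w_t)\bigr)^2dt .
\end{equation}
Thus the feedback $q$ maximizes before time $1$ and minimizes after time $1$. On the other hand, by \eqref{eq:basic},
\[
\int_{t_0}^1S'\alpha^2=I_1(\alpha)-2z\zeta_1^\alpha+(1-t_0)^2z^2+O(\eps),\qquad\int_1^2|S'|\alpha^2=I_2(\alpha)+(\zeta_1^\alpha-\zeta_2^\alpha)^2+O(\eps).
\]
Substituting in $J$, we obtain
\begin{equation}\label{eq:J}
J(\alpha)=R_2(\alpha)-R_1(\alpha)-\psi^*(\Theta)-\tfrac12(1-t_0)^2z^2+O(\eps).
\end{equation}

\smallskip\textit{Second Step.} Let $Z$ be the largest maximizer in the definition of $\psi^*(\hat\Theta+\zeta_1)$. It is $\cF_{1+\delta}$-measurable, and $|\zeta_1-Z|\le C$. Take $\alpha=Q$ on $[t_0,1]$, $\alpha=0$ on $(1,1+\delta]$, and $\alpha=\zeta_1-Z$ afterwards. By \eqref{eq:verification}, $\E J(Q)\le\E J(\alpha)$. Since $R_1(\alpha)=R_1(Q)$, \eqref{eq:J} gives $\E R_2(Q)\le\E R_2(\alpha)+C\eps$. As $\int_1^{1+\delta}|S'|=\delta^2$, we have $I_2(\alpha)\le C\delta^2$ and $|\zeta_2^\alpha-Z|\le C\delta^2+O(\eps)$. The bracket in $R_2(\alpha)$ vanishes when $(\Theta,\zeta_2^\alpha)$ is replaced by $(\hat\Theta,Z)$. The local Lipschitz bounds on $\psi$ and $\psi^*$ now yield the estimate for $\E R_2(Q)$.

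\smallskip\textit{Third Step.} Take $\alpha=-z$ on $[t_0,1]$, and let $\alpha$ follow the feedback $q$ afterwards. By \eqref{eq:verification}, $\E J(\alpha)\le\E J(Q)$. Here $I_1(\alpha)=0$ and $\zeta_1^\alpha=O(\eps)$, so $R_1(\alpha)=O(\eps)$. Since $R_2(\alpha)\ge0$, \eqref{eq:J} gives $\E R_1(Q)\le\E R_2(Q)+C\eps$.
\end{proof}

\subsection{Analysis of the first block}
From now on $\delta=\eps^{1/6}$ and $\eps$ is small. Let $\cE=\{|\xi_2|\le\frac12\}$ be the event that the first block ends in the flat well. The next lemma says that the choice of the well is made between times $1-\delta$ and $1+\delta$.

\begin{lemma}\label{lem:first}
The following hold.
\begin{enumerate}
\item[(a)] $\E\varphi(\xi_2)\le C\eps$.
\item[(b)] $\P(\cE)\to1-y$, and $\E\bigl[(\P(\cE|\cF_{1-\delta})-3\rho)^+\bigr]\le C\eps^{1/3}$.
\item[(c)] There is an $\cF_{1+\delta}$-measurable $\hat\xi$ with $\E|\xi_2-\hat\xi|\le C\eps^{1/3}$.
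\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:saddle} to the first block, with $\hat\Theta=0$ and no delay. It gives $\E R_1(P)\le C\eps$ and $\E R_2(P)\le C\eps$. By \eqref{eq:kinks}, $\varphi^*(r)-yr\ge\min(y,1-y)|r|$. Together with the last relation in \eqref{eq:basic}, the bound on $R_1$ gives $\E|\xi_1|\le C\eps$. Since $\xi_1^2+|\xi_1\xi_2|\le C|\xi_1|+O(\eps)$, the two bounds then yield
\[
\E I_1(P)+\E I_2(P)+\E\varphi(\xi_2)\le C\eps .
\]
This proves (a).

The function $t\mapsto\E(P_t+y)^2$ is nondecreasing, and $\int_{1-\delta}^1S'=\delta^2$. Hence $\E(P_t+y)^2\le C\eps/\delta^2=C\eps^{2/3}$ for $t\le1-\delta$. Now $P_t=\E[\varphi'(\xi_2)-\xi_2|\cF_t]$, and $(\varphi')^2\le2\|\varphi''\|_\infty\varphi$ because $\varphi\ge0$. Therefore
\begin{equation}\label{eq:condmean}
\E\bigl|\E[\xi_2|\cF_t]-y\bigr|\le C\eps^{1/3},\qquad t_0\le t\le1-\delta .
\end{equation}
By (a), $\one_\cE-(1-\xi_2)\to0$ in $L^1$, so $\P(\cE)\to1-y$. Next, for a constant $C$ depending on $\rho$,
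\[
\one_{\{|r|\le1/2\}}\le2(1-r)+\rho+C\varphi(r),\qquad r\in\R .
\]
Take $r=\xi_2$ and condition on $\cF_{1-\delta}$. Using (a), \eqref{eq:condmean} and $1-y<\rho$, we get (b).

Finally, there is a deterministic $s\in[1,1+\delta]$ with $\delta^2\,\E(P_s-\bar P)^2\le\E I_2(P)$. Since $\xi_2=\xi_1-\bar P+O(\eps)$, the variable $\hat\xi=\xi_1-P_s$ satisfies (c).
\end{proof}

Item (a) bounds from above the distance to the bottom of the flat well. We need a lower bound of the same order. Let $h=(4\log(1/\eps))^{-1/4}$, so that $\varphi\le\eps^4$ on $[-h,h]$.

\begin{lemma}\label{lem:spread}
There is a constant $C$ such that $\P(|\xi_2|\le\eta h)\le C\eta^{1/4}$ for all $\eta\in(0,\frac1{20}]$ and all small $\eps$.
\end{lemma}

\begin{proof}
\textit{First Step.} Let $V(t,\xi)$ be the potential of the first block. It satisfies $\partial_\xi V=p$ and
\[
\partial_tV+\tfrac12S'(\partial_\xi V)^2+\tfrac{\eps^2}2a\,\partial_{\xi\xi}V=0,\qquad V(2,\xi)=\varphi(\xi)-\tfrac12\xi^2 .
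\]
For $t\in(1,2]$, set
\[
r=\frac{\xi}{(t-1)^2},\qquad\tau(t)=\int_t^2\frac{\eps^2a(s)}{2(s-1)^4}\,ds,\qquad\beta=\frac{4(t-1)}{\eps^2a(t)} .
\]
As $t$ decreases from $2$ to $1$, $\tau$ increases from $0$ to $\infty$. We regard $\beta$ as a function of $\tau$; it is decreasing and at most $4\eps^{-2}$. Define
\[
v(\tau,r)=V(t,\xi)+\frac{\xi^2}{2(t-1)^2}+\int_t^2\frac{\eps^2a(s)}{2(s-1)^2}\,ds .
\]
A direct computation gives
\begin{equation}\label{eq:lens}
\partial_\tau v=\partial_{rr}v-\tfrac12\beta(\partial_rv)^2,\qquad v(0,\cdot)=\varphi .
\end{equation}
It also shows that the process $r_t=\xi_t/(t-1)^2$, which ends at $r_2=\xi_2$, has generator
\begin{equation}\label{eq:generator}
|\tau'(t)|\,\bigl(\partial_{rr}-\beta\,\partial_rv\,\partial_r\bigr).
\end{equation}

\smallskip\textit{Second Step.} We claim that
\begin{equation}\label{eq:drift}
|\beta\,\partial_rv|\le9/h\qquad\text{for }|r|\le h/2,\quad0<\tau\le h^2/16 .
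\end{equation}
On bounded intervals of $\tau$, $\partial_{rr}v$ is bounded, so the maximum principle applies. It gives $v\ge0$. The function $n=\partial_{rr}v$ solves $\partial_\tau n=\partial_{rr}n-\beta\,\partial_rv\,\partial_rn-\beta n^2$. Comparing with the solution of $n'=-\beta n^2$, and using that $\beta$ decreases, we get
\[
\partial_{rr}v\le\kappa:=\min\bigl(\|\varphi''\|_\infty,\,1/(\beta\tau)\bigr).
\]
Since $v\ge0$, this implies $(\partial_rv)^2\le2\kappa v$.

Fix $\tau_1\le h^2/16$ and let $\beta_1=\beta(\tau_1)$. As $\beta\ge\beta_1$ on $[0,\tau_1]$, \eqref{eq:lens} shows that $e^{-\beta_1v/2}$ is a bounded supersolution of the heat equation there. Hence, for $|r|\le h/2$ and a standard Gaussian variable $\mathcal N$,
\[
e^{-\beta_1v(\tau_1,r)/2}\ge e^{-\beta_1\eps^4/2}\,\P\bigl(|\sqrt{2\tau_1}\,\mathcal N|\le h/2\bigr)\ge e^{-\beta_1\eps^4/2}\bigl(1-8\tau_1/h^2\bigr).
\]
So $\beta v\le\beta\eps^4+32\tau/h^2$ in the region of \eqref{eq:drift}. There,
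\[
(\beta\,\partial_rv)^2\le2\kappa\beta\bigl(\beta\eps^4+32\tau/h^2\bigr)\le32\|\varphi''\|_\infty+64/h^2 .
\]
Since $h\to0$, \eqref{eq:drift} follows.

\smallskip\textit{Third Step.} Let $F(s,r)=s^{-1/8}\exp(-r^2/(8s))$. Then
\[
\partial_sF-\partial_{rr}F=\Bigl(\frac1{8s}+\frac{r^2}{16s^2}\Bigr)F,\qquad9|\partial_rF|\le\Bigl(\frac{81}4+\frac{r^2}{16s^2}\Bigr)F .
\]
So $\partial_sF\ge\partial_{rr}F+9|\partial_rF|$ for $s\le1/200$. Moreover, $F$ and $\partial_rF$ are bounded for $|r|\ge1/4$, uniformly in $s\le1/200$. Therefore $\tilde F(s,r)=\chi(r)F(s,r)$ satisfies
\[
-\partial_s\tilde F+\partial_{rr}\tilde F+9|\partial_r\tilde F|\le C,\qquad0<s\le1/200 .
\]
Let $t_1\in(1,2)$ be given by $\tau(t_1)=h^2/400$. Apply It\^o's formula to $\tilde F(\eta^2+\tau(t)/h^2,r_t/h)$ on $[t_1,2]$. By \eqref{eq:generator} and \eqref{eq:drift},
\[
\E\,\tilde F(\eta^2,\xi_2/h)\le\sup_r\tilde F(\eta^2+\tfrac1{400},r)+\tfrac{C}{400}\le C .
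\]
The left-hand side is at least $e^{-1/8}\eta^{-1/4}\,\P(|\xi_2|\le\eta h)$.
\end{proof}

\subsection{Analysis of the second block}
We now show that the second block follows the sign of $\Theta$, up to an error which is a power of $\eps$.

\begin{lemma}\label{lem:second}
We have $\E\bigl[|\Theta\zeta_2|-\Theta\zeta_2\bigr]\le C\eps^{1/3}$, and $|\zeta_2|\to1$ in probability.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:saddle} with $\hat\Theta=\theta(\hat\xi,x_5)$. Since $\theta$ is Lipschitz, Lemma \ref{lem:first}(c) shows that $\E R_1(Q)$ and $\E R_2(Q)$ are at most $C\eps^{1/3}$.

Outside $\cE$ we have $\Theta=0$. By \eqref{eq:kinks}, the definition of $L$ and $|z|<\frac14$,
\[
\psi^*(\Theta+r)-\psi^*(\Theta)-zr\ge|r|\bigl(\tfrac34-(1+L)\one_\cE\bigr),\qquad r\in\R .
\]
The variable $\zeta'=\int_{t_0}^{1-\delta}S'(Q+z)dt$ is bounded and $\cF_{1-\delta}$-measurable, and $|\zeta_1-\zeta'|\le C\delta^2+O(\eps)$. The bound on $R_1$ and \eqref{eq:basic} thus give
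\[
\E\Bigl[|\zeta'|\bigl(\tfrac34-(1+L)\P(\cE|\cF_{1-\delta})\bigr)\Bigr]\le C\eps^{1/3}.
\]
Since $3\rho(1+L)=\frac14$, Lemma \ref{lem:first}(b) yields $\E|\zeta'|\le C\eps^{1/3}$, and so $\E|\zeta_1|\le C\eps^{1/3}$. We may therefore replace $\zeta_1$ by $0$ in the bound on $R_2$:
\[
\E\bigl[\psi(\zeta_2)-\Theta\zeta_2+\psi^*(\Theta)\bigr]\le C\eps^{1/3}.
\]
As $\psi$ is even, $\psi(\zeta_2)+\psi^*(\Theta)\ge|\Theta\zeta_2|$, which proves the first claim. By Lemma \ref{lem:first}(a), the bounded variable $\Theta$ tends to $0$ in probability. Since $\psi^*\ge0$, it follows that $\E\psi(\zeta_2)\to0$, which proves the second claim.
\end{proof}

\subsection{End of the proofs}\label{subse:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{First Step.} We prove \eqref{eq:asymptotics} for $u^\circ$. Consider a sequence $\eps\to0$ along which $|\sin(\omega(x_5)\Lambda_\eps)|\ge2s_0>0$, and let $\varsigma_\eps$ be the sign of the sine. Fix $\eta\in(0,\frac1{20}]$. By Lemmas \ref{lem:first}(a) and \ref{lem:spread}, outside an event of probability at most $C\eta^{1/4}+o(1)$ we have
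\[
\varphi(\xi_2)\le\sqrt\eps,\qquad|\xi_2|>\eta h,\qquad|w_2-x_5|\le\sqrt\eps .
\]
On $\cE$, the first two inequalities imply
\[
\tfrac12\log(1/\eps)\le\xi_2^{-4}\le4\eta^{-4}\log(1/\eps).
\]
For small $\eps$ this gives $\chi(\xi_2)=1$, $e^{-1/\xi_2^2}\ge\eps^{1/6}$ and $\omega(w_2)\log\log\xi_2^{-4}=\omega(x_5)\Lambda_\eps+o(1)$. Hence $\varsigma_\eps\Theta\ge s_0\eps^{1/6}$. As $\eta$ is arbitrary,
\[
\P\bigl(\cE\cap\{\varsigma_\eps\Theta<s_0\eps^{1/6}\}\bigr)\to0 .
\]
If $\varsigma_\eps\Theta\ge s_0\eps^{1/6}$ and $\varsigma_\eps\zeta_2\le-\frac12$, then $|\Theta\zeta_2|-\Theta\zeta_2\ge s_0\eps^{1/6}$. By Lemma \ref{lem:second}, this has probability at most $C\eps^{1/6}/s_0$. Since $|\zeta_2|\to1$, we conclude that $(\zeta_2-\varsigma_\eps)\one_\cE\to0$ in probability. Also, $\chi(\xi_2)-\one_\cE\to0$ in probability. Therefore
\[
u_6^\circ(t_0,x)=\E\bigl[\chi(\xi_2)\sin(\pi\zeta_2/2)\bigr]=\varsigma_\eps\P(\cE)+o(1)=\varsigma_\eps(1-y)+o(1).
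\]

\smallskip\textit{Second Step.} We truncate the datum. Let $M$ bound $|p_*|,|q_*|,|k_*|$. For $R\ge8(3+2M)$, let
\[
G(x)=\chi\Bigl(\frac{x_1}{8R}\Bigr)\chi\Bigl(\frac{x_3}{8R}\Bigr)\prod_{i\ne1,3}\chi\Bigl(\frac{x_i}R\Bigr)\;G^\circ(x).
\]
Then $G=G^\circ$ on the box $\mathcal B=\{|x_1|,|x_3|\le2R,\ |x_i|\le R/4\text{ for }i\ne1,3\}$. The components $1$ and $3$ of $G$ are bounded by $R/2+2M$, and the others by $M$. The same bounds hold for $u^\eps$. Let $m$ solve the equation in \eqref{eq:mean} from $(t_0,x)$. Points of $\cO$ satisfy $|x_i|\le3$, so $m_2\in\mathcal B$ unless a coordinate of $\eps(W_2^0-W^0_{t_0})$ exceeds $R/8$ in absolute value. By the Cauchy--Schwarz inequality,
\[
\E|(G-G^\circ)(m_2)|\le C_R\exp\bigl(-R^2/(512\eps^2)\bigr).
\]
The process $D_t=(u^\eps-u^\circ)(t,m_t)$ is the sum of a martingale and of $\int(D_s\cdot\nabla)u^\circ(s,m_s)\,ds$. By \eqref{eq:lip} and Gronwall's lemma,
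\[
\sup_t\E|D_t|\le e^{2C_0/\eps^2}\,\E|D_2|,\qquad|m_2-m_2^\circ|\le e^{2C_0/\eps^2}\int_{t_0}^2|D_t|\,dt .
\]
The constant $C_0$ depends neither on $R$ nor on $(t_0,x)$. We fix $R$ with $R^2>2048\,C_0$. Then
\begin{equation}\label{eq:localization}
|u^\eps(t_0,x)-u^\circ(t_0,x)|+\E|m_2-m_2^\circ|\to0,
\end{equation}
which proves \eqref{eq:asymptotics}.

\smallskip\textit{Third Step.} Let $(t,x)\in\cO$. Equation \eqref{eq:classical} has a solution by Brouwer's theorem. By the bounds on $G$, every solution $x'$ lies in $\mathcal B$, so it solves \eqref{eq:classical} with $G^\circ$ in place of $G$. Eliminating $x_2'$ and $x_4'$, we find
\[
x_5'=x_5,\qquad x_1'=\xi-S(t)\,p_*(x_1'),\qquad x_3'=\zeta-S(t)\,q_*(x_1',x_3',x_5).
\]
By the choice of $t_*$, the last two equations are contractions in $x_1'$ and in $x_3'$ respectively. They determine $x_1'$ and $x_3'$, and then $x_2',x_4',x_6'$ are explicit.
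\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Along the two sequences defined by $\omega(x_5)\Lambda_\eps=\pm\frac\pi2+2\pi n$, $u_6^\eps(t,x)$ tends to $\pm c(t,x)$. When $t=0$, the sixth coordinate of $m_2$ is uniformly integrable and has expectation $x_6-2u_6^\eps(0,x)$, so its law does not converge. The terminal mean of the classical equilibrium has first coordinate $x_1'=y\in(0,1)$. On the other hand, the distance from the first coordinate of $m_2$ to $\{0,1\}$ tends to $0$ in probability, by Lemma \ref{lem:first}(a) and \eqref{eq:localization}. This proves (i).

For $x_5<0$ the two sequences do not depend on the point, and (ii) follows by dominated convergence.

For (iii), let $s_\eps=\sin(\omega(x_5)\Lambda_\eps)$. Since $u^\eps$ is bounded, \eqref{eq:asymptotics} implies that $u_6^\eps s_\eps-c|s_\eps|\to0$ pointwise on $\cO$ as $\eps\to0$. Suppose that $u_6^{\eps_n}$ converges in measure, hence in $L^1$, on a set $E\subset\cO\cap\{x_5>0\}$. Since $\omega'>0$ on $(0,1)$, the Riemann--Lebesgue lemma gives
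\[
\int_Eu_6^{\eps_n}s_{\eps_n}\to0,\qquad\int_Ec\,|s_{\eps_n}|\ge\int_Ec\,s_{\eps_n}^2\to\frac12\int_Ec .
\]
Hence $E$ is negligible. The same arguments apply at the fixed time $t=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:limits}}\label{se:limits}

In this section $\|\cdot\|$ is the norm of $H$, and $\E_t=\E[\,\cdot\,|\cF_t]$.

\subsection{Compactness of the noiseless best responses}
Let $\mu$ be a continuous adapted process with values in $\mathcal P_2(\R^d)$. The maps $\fF_t^\mu(h)=\partial_xf(h(\cdot),\mu_t)$ and $\fG^\mu(h)=\partial_xg(h(\cdot),\mu_T)$ are bounded, Lipschitz and, by convexity, monotone on $H$. Consider
\begin{equation}\label{eq:response}
\bar X_t=\ell+\int_0^t\bigl(b(\mu_s)-\bar Y_s\bigr)ds,\qquad\bar Y_t=\E_t\Bigl[\fG^\mu(\bar X_T)+\int_t^T\fF^\mu_s(\bar X_s)\,ds\Bigr].
\end{equation}

\begin{lemma}\label{lem:compact}
System \eqref{eq:response} has a solution. There is a compact set $\cK\subset H$, depending only on $\ell$, $T$ and the coefficients, such that every solution satisfies $\bar X_t,\bar Y_t\in\cK$ almost surely, for each $t$.
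\end{lemma}

\begin{proof}
The system is the Euler equation of the cost \eqref{eq:cost} integrated over the labels. After subtracting $g(0,\mu_T)$ and $f(0,\mu_t)$, this cost is a continuous, convex and coercive functional on the Hilbert space of adapted square-integrable $H$-valued controls. Hence a solution exists.

Let $(\Delta X,\Delta Y)$ be the difference of two solutions with different initial conditions. The product rule and monotonicity give $\langle\Delta Y_t,\Delta X_t\rangle\ge\E_t\int_t^T\|\Delta Y_s\|^2ds$. By the Lipschitz property,
\[
\|\Delta Y_t\|^2\le C\Bigl(\|\Delta X_t\|^2+\E_t\int_t^T\|\Delta Y_s\|^2ds\Bigr)\le C\bigl(\|\Delta X_t\|^2+\|\Delta Y_t\|\|\Delta X_t\|\bigr).
\]
So $\|\Delta Y_t\|\le C\|\Delta X_t\|$, and Gronwall's lemma gives $\|\Delta X_t\|\le C\|\Delta X_0\|$ almost surely. Rotations of the circle map solutions to solutions. Therefore $\bar X_t$ and $\bar Y_t$ belong to
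\[
\cK=\bigl\{h:\ \|h\|\le C(1+\|\ell\|),\ \ \|h(\cdot+r)-h\|\le C\|\ell(\cdot+r)-\ell\|\text{ for all }r\bigr\},
\]
which is compact by the Kolmogorov--Riesz theorem.
\end{proof}

Since $\cK$ is compact,
\[
\varpi(\eps):=\sqrt\eps+\sup_{h\in\cK,\ s\le T}\|e^{\eps sA}h-h\|\longrightarrow0\qquad\text{as }\eps\to0 .
\]
Notice that $e^{sA}$ fixes constant functions, such as $b(\mu_t)$. We also use two standard bounds on stochastic convolutions \cite{DZ}. For a bounded progressively measurable $H$-valued process $(\sigma_s)$,
\begin{equation}\label{eq:convolution}
\E\sup_{t\le T}\Bigl\|\eps\int_0^te^{\eps(t-s)A}dW_s\Bigr\|^2\le C\eps,\qquad\E\sup_{t\le T}\Bigl\|\int_0^te^{\eps(t-s)A}\sigma_s\,dB_s\Bigr\|^2\le C\|\sigma\|_\infty^2 .
\end{equation}
The first follows from the case $\eps=1$ by a change of time. The second is the maximal inequality for contraction semigroups.

\subsection{Limit points are weak equilibria}
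Consider an equilibrium $(X,Y)$ for a noise of small size. Let $(\bar X,\bar Y)$ solve \eqref{eq:response} with $\mu_t=[X_t]$, and let
\[
\tilde X_t=e^{\eps tA}\ell+\int_0^te^{\eps(t-s)A}\Bigl[\bigl(b(\mu_s)-\bar Y_s\bigr)ds+\eps\,dW_s+\sigma(s,X_s,\gamma_s)\,dB_s\Bigr].
\]
By Lemma \ref{lem:compact} and \eqref{eq:convolution},
\begin{equation}\label{eq:tilde}
\E\sup_t\|\tilde X_t-\bar X_t\|\le C\bigl(\varpi(\eps)+\|\sigma\|_\infty\bigr).
\end{equation}
The difference $D=X-\tilde X$ solves $\dot D=\eps AD-(Y-\bar Y)$ with $D_0=0$. Working mode by mode, we see that $\dot D\in L^2(0,T;H)$ and
\[
\int_0^T\langle Y-\bar Y,\dot D\rangle\,dt=-\tfrac\eps2\|(-A)^{1/2}D_T\|^2-\int_0^T\|\dot D\|^2dt .
\]
Since $\dot D$ is adapted, the expectation of the left-hand side equals
\[
\E\Bigl[\bigl\langle\fG^\mu(X_T)-\fG^\mu(\bar X_T),D_T\bigr\rangle+\int_0^T\bigl\langle\fF_t^\mu(X_t)-\fF_t^\mu(\bar X_t),D_t\bigr\rangle dt\Bigr].
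\]
Write $D=(X-\bar X)-(\tilde X-\bar X)$. By monotonicity and boundedness, the last expression is at least $-C\,\E\sup_t\|\tilde X_t-\bar X_t\|$. Thus $\E\int_0^T\|\dot D\|^2dt$ tends to $0$ with the size of the noise, by \eqref{eq:tilde}, and so does $\E\sup_t\|X_t-\bar X_t\|$.

The paths of $\bar X$ are uniformly Lipschitz and take values in $\cK$, so they lie in a fixed compact subset of $C([0,T];H)$. Hence the laws of $X$ are tight, and they have the same limit points as the laws of $\bar X$. Let $s<t$, and let $\Phi$ be a bounded continuous function of the path up to time $s$. Since the Wasserstein distance between $\mu_r$ and $[\bar X_r]$ is at most $\|X_r-\bar X_r\|$, \eqref{eq:response} gives
\[
\E\Bigl[\Phi(\bar X)\Bigl(\bar X_t-\bar X_s-\int_s^t\bigl(\fB(\bar X_r)-\Xi_r(\bar X)\bigr)dr\Bigr)\Bigr]\longrightarrow0 .
\]
Let $\gamma'$ be distributed according to a limit point, and let $\pi'_r=\E[\Xi_r(\gamma')|\cF_r^{\gamma'}]$. Passing to the limit, we find that $\gamma'_t-\ell-\int_0^t(\fB(\gamma'_r)-\pi'_r)dr$ is a martingale. It has Lipschitz paths, so it vanishes. This proves (i).

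\subsection{Every weak equilibrium is a limit}
Let $\Gamma$ be a weak equilibrium. For $\eta,r\in(0,1]$, set
\[
\sigma(t,h,h')=\Sigma(h-h'),\qquad\Sigma(h)=\eta\,\frac h{\max(\|h\|,r)} .
\]
This map is Lipschitz and bounded by $\eta$. Stabilization by a multiplicative noise is classical for forward equations \cite{Kha}. Here we must also control the anticipations of the players.

Consider the equilibrium for $(\eps,\sigma,\Gamma)$. The signal $\gamma$ satisfies \eqref{eq:weak}, and $\pi_t=\E_t[\Xi_t(\gamma)]$ by (C). By Lemma \ref{lem:compact}, $\gamma_t,\pi_t\in\cK$. Let
\[
E_t=X_t-\gamma_t,\qquad\Delta_t=\fB(X_t)-\fB(\gamma_t)-Y_t+\pi_t,\qquad\vartheta(t)=\bigl\|\Delta_t\one_{\{\|E_t\|<2r\}}\bigr\|_{L^\infty(\Omega;H)} .
\]
We have $\|\Delta_t\|\le M$, with $M$ depending only on the game. Let $\lambda=1+4M/\eta^2$ and
\[
\Phi(h)=1-e^{-\lambda\langle h\rangle},\qquad\langle h\rangle=\bigl(\|h\|^2+r^6\bigr)^{1/2}.
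\]
Below, $C_\eta$ does not depend on $(r,\eps)$, and $C_{\eta,r}$ does not depend on $\eps$.

\smallskip\textit{First Step.} We have $\|\nabla\Phi(h)\|\le\lambda e^{-\lambda\langle h\rangle}$. Since $\Sigma(h)$ is parallel to $h$,
\[
\nabla^2\Phi(h)[\Sigma(h),\Sigma(h)]=\lambda e^{-\lambda\langle h\rangle}\|\Sigma(h)\|^2\Bigl(\frac{r^6}{\langle h\rangle^3}-\lambda\frac{\|h\|^2}{\langle h\rangle^2}\Bigr).
\]
Now $\|\Sigma(h)\|^2r^6/\langle h\rangle^3\le r^4/\langle h\rangle\le r$. When $\|h\|\ge r$, we also have $\lambda\|\Sigma(h)\|^2\|h\|^2/\langle h\rangle^2\ge\lambda\eta^2/2\ge2M$. Hence, for $\|v\|\le M$,
\begin{equation}\label{eq:lyapunov}
\langle\nabla\Phi(h),v\rangle+\tfrac12\nabla^2\Phi(h)[\Sigma(h),\Sigma(h)]\le\lambda\|v\|\one_{\{\|h\|<r\}}+\lambda r .
\end{equation}

\smallskip\textit{Second Step.} Fix $t$. For $s\ge t$, let $D$ be the mild solution of
\[
dD_s=(\eps AD_s+\Delta_s)\,ds+\Sigma(E_s)\,dB_s,\qquad D_t=E_t .
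\]
Then
\[
E_s-D_s=\bigl(e^{\eps(s-t)A}-I\bigr)\gamma_t+\int_t^s\bigl(e^{\eps(s-u)A}-I\bigr)\dot\gamma_u\,du+\eps\int_t^se^{\eps(s-u)A}dW_u ,
\]
so $\E_t\|E_s-D_s\|\le C\varpi(\eps)$ almost surely. Apply It\^o's formula to $\Phi$ evaluated at the projection of $D$ on finitely many Fourier modes. The term containing $A$ is nonpositive, since $\nabla\Phi(h)$ is a nonnegative multiple of $h$. We drop this term and let the number of modes tend to infinity. We then replace $\Sigma(E_u)$ by $\Sigma(D_u)$, at a cost $C_{\eta,r}\|E_u-D_u\|$, and use \eqref{eq:lyapunov} together with
\[
\one_{\{\|D_u\|<r\}}\le\one_{\{\|E_u\|<2r\}}+\|E_u-D_u\|/r .
\]
Since $\Phi$ is $\lambda$-Lipschitz, we obtain, for every $s\ge t$ and almost surely,
\begin{equation}\label{eq:contagion}
\E_t\Phi(E_s)\le\Phi(E_t)+\lambda\int_t^T\vartheta(u)\,du+\lambda rT+C_{\eta,r}\varpi(\eps).
\end{equation}

\smallskip\textit{Third Step.} The coefficients are bounded and Lipschitz, and $\min(1,\|h\|)\le2\Phi(h)$. Therefore
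\[
\|\Delta_t\|\le C\|E_t\|+C\,\E_t\Bigl[\Phi(E_T)+\int_t^T\Phi(E_s)\,ds\Bigr].
\]
On the event $\{\|E_t\|<2r\}$ we have $\Phi(E_t)\le3\lambda r$. So \eqref{eq:contagion} yields
\[
\vartheta(t)\le C_\eta\Bigl(r+\int_t^T\vartheta(u)\,du\Bigr)+C_{\eta,r}\varpi(\eps).
\]
By Gronwall's lemma, $\vartheta\le C_\eta r+C_{\eta,r}\varpi(\eps)$. Using \eqref{eq:contagion} again, with $t=0$ and $E_0=0$, we get
\[
\sup_{s\le T}\E\min\bigl(1,\|X_s-\gamma_s\|\bigr)\le C_\eta r+C_{\eta,r}\varpi(\eps).
\]
Take $\eta=1/n$. Choose $r$, and then $\eps\le1/n$, so that the right-hand side is at most $1/n$. The sizes of these noises tend to $0$, and the finite-dimensional distributions of $X$ converge to those of $\Gamma$. Together with the tightness proved in (i), this proves (ii). \qed

\end{document}
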